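# Optimality of self-learning estimation of noisy qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-learning algorithm estimates a qubit state from $N$ copies, measuring each copy along the axis that maximizes the expected fidelity after that single measurement. For depolarized qubits with known Bloch-vector length $0<r<1$ we prove that its mean infidelity $\varepsilon$ obeys $1/\varepsilon=r^2N-2(1-r^2)\ln N+O(1)$. We also prove that no protocol of local operations and classical communication does better, except in the bounded term. The algorithm is therefore optimal up to a number of qubits that does not grow with $N$.

---

How much accuracy is lost by an observer who measures quantum systems one at a time and plans only one step ahead? Joint measurements can reveal more than separate ones [1], and for $N$ copies of a pure qubit they reach the mean fidelity $(N+1)/(N+2)$ [2]. Fischer, Kienle and Freyberger proposed to approach this value with separate measurements, each chosen in the light of the earlier outcomes [3]. Hannemann *et al.* realized such a self-learning algorithm with a trapped ion [4]. With $N=12$ and a Bloch vector shortened by imperfections to $r\approx0.75$, they reached a fidelity of $85\%$, more than with random or fixed axes.

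The theory of separate measurements has since been developed to leading order in $1/N$. Gill and Massar bounded the Fisher information of separable measurements and attained their bound with a two-stage protocol [5]. For a known $r$ their results give the optimal infidelity $1/(r^2N)+o(1/N)$. The pure case was studied in detail in Ref. [6], and the depolarized one recently in Ref. [7]. Joint measurements on depolarized qubits were treated in Ref. [8]. For the self-learning algorithm itself, even leading-order optimality has, to our knowledge, rested on numerical evidence [3,6]. Kujala proved leading-order optimality of one-step rules for a different target, the information gain [9]. That learning the right setting can have a logarithmic cost is known from the work of Lai and Robbins on stochastic approximation [10].

Here we determine the fidelity of the self-learning algorithm in the presence of depolarizing noise, up to an error $O(N^{-2})$. We show that this is also the optimum over all protocols of local operations and classical communication (LOCC), including those that measure weakly and return to a qubit many times.

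Each qubit is in the state $(1+r\,n\cdot\hat{\boldsymbol\sigma})/2$, where the unit vector $n$ is uniformly distributed and $r\in(0,1)$ is known. A measurement along $m$ gives $s=\pm1$ with probability $(1+sr\,m\cdot n)/2$. This is the noise model of Ref. [4] with the detection bias tuned to zero. An estimate $e$ has fidelity $(1+e\cdot n)/2$, and $\varepsilon$ is one minus the mean fidelity.

After $k$ measurements, let $w$ be the posterior density of $n$, computed with these probabilities, and let $\langle\cdot\rangle$ be the average over $w$. Put
$$V=\langle n\rangle,\quad v=|V|,\quad e=V/v,\quad K=\langle nn^T\rangle-VV^T,\quad P=1-ee^T,\quad S=PKP,\quad b=PKe .$$
The best estimate is $e$ (arbitrary if $v=0$), and its posterior fidelity is $(1+v)/2$. With primes denoting values after the next measurement, Bayes' rule gives
$$V'=V+\frac{sr\,Km}{1+sr\,m\cdot V},\qquad \mathbb E K'=K-\frac{r^2Kmm^TK}{1-r^2(m\cdot V)^2}.\tag{1}$$
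The self-learning algorithm chooses $m$ to maximize the expected increase of $v$,
$$G(m)=\frac12\sum_\pm\sqrt{(v\pm r\mu)^2+r^2|y|^2}-v,\tag{2}$$
where
$$\mu=\langle(e\cdot n)^2\rangle\,m\cdot e+b\cdot m,\qquad y=PKm=Sm+(m\cdot e)\,b .$$
Ties may be broken in any way.

Our result is that *both the infidelity of this algorithm and the infimum of the infidelity over all LOCC protocols satisfy*
$$\boxed{\ \frac1\varepsilon=r^2N-2(1-r^2)\ln N+O(1).\ }\tag{3}$$
Equivalently, the mean fidelity is
$$1-\frac1{r^2N}-\frac{2(1-r^2)\ln N}{r^4N^2}+O(N^{-2}).$$
It follows that there is an integer $N_0(r)$ such that, for every $N$, self-learning with $N+N_0$ qubits is at least as good as any LOCC protocol with $N$ qubits. We first prove "$\ge$" in Eq. (3) for the algorithm, and then "$\le$" for every protocol.

Constants $c,C>0$, and those implied by $\lesssim$ and $O(\cdot)$, may depend on $r$. A quantity is *negligible* if it is $O(k^{-A})$ for every $A$. Following Ref. [11], we write $X\prec Y$ or $X=O_\prec(Y)$ if, for every $\delta>0$, the inequality $|X|\le k^\delta Y$ fails with negligible probability. By a union bound, such estimates can be used simultaneously at all times between $k^c$ and $k$.

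Given the record of outcomes, $n$ is distributed according to $w$. Thus, for all but a negligible set of records, a $\prec$ bound involving $n$ holds at all points of the sphere outside a set of negligible posterior mass. We call these points *typical*.

Two inequalities follow directly from the choice of $m$. The gain (2) increases with $|y|$ and, being even and convex in $\mu$, with $|\mu|$. Hence
$$\max G\ge\sqrt{v^2+r^2\|PK\|^2}-v.\tag{4}$$
Suppose that the chosen axis has $|Km|\le c_0$, a small constant. Then $v>r/6$. Otherwise the top eigenvector of $\langle nn^T\rangle$ would give $G\ge r/3-v\ge r/6$, whereas $G(m)\le\mathbb E|V'-V|=r|Km|$. Since $\mu/v=m\cdot V+O(|Km|)$, we may expand the roots in Eqs. (2) and (4):
$$\|PK\|^2\,(1-r^2\mu^2/v^2)\le|y|^2\,[1+O(|y|^2)].\tag{5}$$
By Cauchy–Schwarz, $|y|^2\le\|S\|\,m\cdot Km$. Therefore
$$\|S\|\le\|PK\|\lesssim m\cdot Km.\tag{6}$$
This is also true, trivially, if $|Km|>c_0$.

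The analysis of the algorithm has seven steps. Steps i)–v) show that the posterior consists of at most two round, nearly antipodal Gaussian peaks. Step vi) shows that the lighter peak dies out fast enough, and step vii) sums the gains.

i) *The posterior is confined to an ellipsoid.* Let
$$\Sigma=\Sigma_k=1+\sum_{j\le k}m_jm_j^T,\qquad |x|_\Sigma^2=x\cdot\Sigma x,\qquad z=z_k=m\cdot\Sigma_k^{-1}m,$$
where $m=m_{k+1}$. Then $1/(k+1)\le z\le1$. Since $\det\Sigma_{k+1}=(1+z_k)\det\Sigma_k$, we have the familiar bound [12]
$$\sum_{j\le k}z_j\lesssim\ln k.\tag{7}$$
The function $\ln w$ has Lipschitz constant $O(k)$, so $w\lesssim k^2$. In particular $\|S\|\gtrsim k^{-2}$.

Let $p_n(\chi)$ be the probability of the record $\chi$, and draw $n'$ independently from the posterior. The joint density of $(n,n',\chi)$ is $\sqrt{p_np_{n'}}\sqrt{w(n)w(n')}\lesssim k^2\sqrt{p_np_{n'}}$. The Bhattacharyya coefficient of one measurement is at most $\exp[-c(m\cdot(n-n'))^2]$. Summing over the outcomes, starting with the last, gives $\mathbb E\exp(c|n-n'|_\Sigma^2)\lesssim k^2$. Averaging over $n'$, we obtain
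$$|n-V|_\Sigma\prec1,\qquad |m\cdot(n-V)|\prec\sqrt z,\qquad \|PK\|\lesssim m\cdot Km\prec z.\tag{8}$$

ii) *The axes are mostly perpendicular to the state.* We claim that $(m\cdot e)^2\prec z^{1/4}$. We may assume $z\le k^{-\delta}$, so that Eq. (5) applies. Put $\varrho=z^{1/4}$ and call a typical point *polar* if $|Pn|\le\varrho$. The remaining points have mass at most $2\|S\|/\varrho^2$, up to a negligible amount.

If there are polar points near both $e$ and $-e$, Eq. (8) gives $|m\cdot e|\prec\varrho$, and the claim follows. Otherwise all polar points lie near one pole $e_0=\pm e$. By Markov's inequality one of them has $|Pn|^2\le4\|S\|\prec z$. Hence $|m\cdot(n-e_0)|\prec\sqrt z$ at all typical points. At polar points we also have $|m\cdot(n-e_0)|\le|m\cdot Pn|+\varrho|Pn|$. Combining the two bounds,
$$\sqrt{m\cdot Km}\le\langle[m\cdot(n-e_0)]^2\rangle^{1/2}\le\sqrt{\|S\|}\,\big[\,|Pm|+O_\prec(z^{1/4})\big].$$
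Equation (5) and $|y|^2\le\|S\|\,m\cdot Km$ now give
$$1-r^2(m\cdot e)^2\le1-(m\cdot e)^2+O_\prec(z^{1/4}),$$
which proves the claim because $r<1$. By Eq. (8), also $(m\cdot n)^2\prec z^{1/4}$. Hölder's inequality and Eq. (7) then yield
$$|n|_\Sigma^2\prec k^{3/4}.\tag{9}$$

iii) *Two directions are well measured.* Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of $\Sigma$. By Eqs. (7) and (8), there is a time in $[k/2,k]$ at which $\|S\|\prec1/k$. We work at that time.

For a unit vector $\xi\perp e$, let $\omega=e\times\xi$. Apply the divergence-free field $(\omega\times n)\cdot\nabla$ to the function $(n\cdot\xi)(n\cdot e)$ and integrate by parts:
$$1-3\|S\|\le\langle(n\cdot e)^2-(n\cdot\xi)^2\rangle\le\sqrt{\|S\|}\,\big\langle[(\omega\times n)\cdot\nabla\ln w]^2\big\rangle^{1/2}.$$
At the true state, $\nabla\ln w=\sum_j\zeta_jm_j$, where the $\zeta_j=rs_j/(1+rs_jm_j\cdot n)$ are martingale differences bounded by $\zeta_*=r/(1-r)$. For such sums, Theorem 1 of Ref. [12] states that
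$$\Big|\sum_j\zeta_jm_j\Big|^2_{\Sigma^{-1}}\le2\zeta_*^2\ln\big(\sqrt{\det\Sigma}/p\big)$$
with probability at least $1-p$. Thus $|x\cdot\nabla\ln w|\prec|x|_\Sigma$ for all $x$ at typical points.

Since $\omega\times n=(n\cdot e)\xi+O(|Pn|)$, we obtain $1\prec k^{-1}(|\xi|^2_\Sigma+k\|S\|)$. So $k\prec|\xi|_\Sigma^2$ for all unit $\xi$ in a plane. As $\Sigma$ increases with time, $k\prec\lambda_2$ holds at time $k$ as well.

iv) *There are at most two peaks, and they are Gaussian.* Let $\nu$ be the eigenvector belonging to $\lambda_3$, and let $\Sigma_\perp$ be the restriction of $\Sigma$ to $\nu^\perp$. Write $n=x\pm\sqrt{1-|x|^2}\,\nu$ with $x\perp\nu$. By Eqs. (8), (9) and step iii), $\lambda_3\prec k^{3/4}$. Moreover, typical points have $|x|\prec k^{-1/8}$, and their coordinates $x$ lie within $O_\prec(k^{-1/2})$ of the projection of $V$.

Throughout the two caps $|x|\le k^{-1/8+\delta}$, Cauchy–Schwarz bounds $\sum_j|m_j\cdot n|$ and $\sum_j|m_j\cdot\nu|$ by $O_\prec(k^{7/8+\delta})$. The Hessian of the log-density of $x$ is therefore $-r^2\Sigma_\perp+O_\prec(k^{7/8+\delta})$ on each cap.

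Suppose a hemisphere has mass at least $k^{-A}$, for some fixed $A$. Its conditional density is strongly log-concave on the cap and concentrated well inside it, so the mode is interior. Expanding about the mode shows that $x$ is Gaussian with covariance $\Gamma=(r^2\Sigma_\perp)^{-1}$, up to a density factor $1+O_\prec(k^{-1/8})$ and negligible tails. We extend $\Gamma$ by $\Gamma\nu=0$.

Label the lighter hemisphere by "$-$". Let $M\le1/2$ be its mass and $Q=M(1-M)$. Let $p_\pm$ and $K_\pm$ be the conditional means and covariances of $n$. Put $\hat p_\pm=p_\pm/|p_\pm|$ and $d=p_--p_+$. Then
$$V=p_++Md,\qquad K=(1-M)K_++MK_-+Q\,dd^T,$$
$$K_\pm=\Gamma+O_\prec(k^{-9/8}),\qquad K_\pm\hat p_\pm\prec k^{-13/8}.\tag{10}$$
The last bound holds because $\hat p\cdot n=1-|n-\hat p|^2/2$. This makes $K_\pm\hat p_\pm$ a third central moment of $x$ plus $O_\prec(k^{-2})$, and Gaussian third moments vanish. Equation (8) also gives $|m\cdot d|\prec\sqrt z$.

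v) *The peaks are round.* Consider a step with $z\le k^{-7/8}$. By Eq. (7), all but $O_\prec(k^{7/8})$ of the first $k$ steps are of this kind. Here $v>r/6$, so $e=\pm\nu+O_\prec(k^{-1/8})$.

If $M\ge k^{-2}$, then $b=Q(d\cdot e)Pd+O_\prec(1/k)$ with $|d\cdot e|\to2$. Equation (8) then gives $Q|Pd|\prec z$, and the term $Q\,Pd\,(m\cdot d)$ in $y$ is $O_\prec(z^{3/2})$. If $M<k^{-2}$, the lighter peak changes $K$ only by $O(k^{-2})$. In both cases
$$y=\Gamma m+O_\prec(k^{-9/8}),\qquad \|S\|\ge\|\Gamma\|-O_\prec(k^{-9/8}).$$
Equation (5) and step ii) imply $|\Gamma m|\ge\|\Gamma\|[1-O_\prec(k^{-1/8})]$. The component $a$ of $m$ along the top eigenvector of $\Sigma$ therefore obeys $a^2(1-\lambda_2^2/\lambda_1^2)\prec k^{-1/8}$. Consequently
$$m\cdot\Sigma m\le\lambda_2+a^2(\lambda_1-\lambda_2)\le k/2+O_\prec(k^{7/8}).$$
Each step increases ${\rm tr}\,\Sigma^2$ by $2m\cdot\Sigma m+1$, which is $O(k)$ at the exceptional steps. So ${\rm tr}\,\Sigma^2\le k^2/2+O_\prec(k^{15/8})$. Since $\lambda_1+\lambda_2=k-O_\prec(k^{3/4})$, we get $(\lambda_1-\lambda_2)^2\prec k^{15/8}$. With $\sigma^2=\sigma_k^2=2/(r^2k)$, this means
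$$\Sigma_k=\frac k2(1-nn^T)+O_\prec(k^{15/16}),\qquad \Gamma=\sigma^2(1-\nu\nu^T)+O_\prec(k^{-17/16}).\tag{11}$$

vi) *The lighter peak disappears.* We show that
$$\mathbb E M_N=O(N^{-2.4}).\tag{12}$$
The difficulty is that axes perpendicular to $n$ hardly distinguish $n$ from $-n$. If the peaks are not quite antipodal, however, an axis perpendicular to one is not perpendicular to the other. If they are antipodal, statistical fluctuations soon change that. We use a Lyapunov function that accounts for both effects.

Put $k_0=\lceil N^{1/100}\rceil$ and keep the hemispheres of time $k_0$. By step iv), they differ from the later ones by sets of negligible posterior mass. Follow the process from $k_0$, and stop it if $Q<N^{-10}$ or if one of the estimates i)–v) fails. Until then both peaks obey Eq. (10). The terms $o(1)$ below tend to zero uniformly over the records that have not been stopped.

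With $\gamma=11/12$ and a large constant $B$, define
$$X=\frac{p_++p_-}{\sigma},\qquad g=Be^{-|X|^2/3},\qquad h=1+g,\qquad \Psi=Q^\gamma h .$$
Let $u=m\cdot X$ and $\beta=\min\{\gamma(1-\gamma),5/|X|^2\}$, and define the bounded function
$$\phi=\frac{\beta u^2+g\,\big(\tfrac83+\tfrac13|X|^2-\tfrac23u^2\big)}{h}.$$
We claim that, for every fixed $\delta>0$ and all large $k$,
$$\mathbb E\Psi'\le\Psi\,[1-(\phi-C\delta)/k],\tag{13}$$
where the expectation is over the next outcome and $C$ does not depend on $\delta$.

Bayes' rule gives $\mathbb E\Psi'=Q^\gamma\sum_s\pi_sh(X'_s)$, with
$$\pi_s=\tfrac12(1+sr\,m\cdot p_+)^\gamma(1+sr\,m\cdot p_-)^\gamma(1+sr\,m\cdot V)^{1-2\gamma},$$
$$X_s'=\frac{\sigma_k}{\sigma_{k+1}}\Big[X+\frac{sr}\sigma\sum_\pm\frac{K_\pm m}{1+sr\,m\cdot p_\pm}\Big].$$
Write $\tau=m\cdot d$. The mass changes by $srQ\tau/(1+sr\,m\cdot V)$, and $d^2Q^\gamma/dM^2\le-\gamma(1-\gamma)Q^{\gamma-2}$. Hence $\sum_s\pi_s\le1-c\tau^2$. Also $\sum_ss\pi_s/(1+sr\,m\cdot p_\pm)=O(\tau)$. A Taylor expansion of $h$ gives
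$$\mathbb E\Psi'/\Psi\le1-c\tau^2+O(\sigma|\tau|+\sigma^2).$$
This proves Eq. (13) when $|\tau|>T\sigma$, for a large constant $T$.

Now let $t=\tau/\sigma$ satisfy $|t|\le T$. Then $m\cdot\nu$ and $m\cdot p_\pm$ are $o(1)$, and $K_\pm m=\sigma^2[m+o(1)]$. With $\theta=(2\gamma-1)(1-2M)$, the quantities above become
$$\sum_s\pi_s\le1-\frac{\gamma(1-\gamma)t^2-o(1)}k,\qquad \sum_{s,\pm}\frac{s\pi_s}{1+sr\,m\cdot p_\pm}=r\theta\tau+o(\sigma).$$
Using $r^2\sigma^2=2/k$, we find
$$\begin{aligned}k\Big(\frac{\mathbb E\Psi'}{Q^\gamma}-h\Big)&\le-\gamma(1-\gamma)t^2h+2\theta t\,m\cdot\nabla h+\tfrac12X\cdot\nabla h+4(m\cdot\nabla)^2h+o(1)\\&=-\gamma(1-\gamma)t^2h-g\big(\tfrac83+\tfrac13|X|^2-\tfrac{16}9u^2+\tfrac43\theta tu\big)+o(1).\end{aligned}\tag{14}$$
If $|u|\le\delta(1+|X|)$, all terms containing $u$ in Eq. (14) and in $\phi$ are $O(\delta)$, and Eq. (13) follows. Otherwise it suffices to show that
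$$M=o(1),\qquad t/u\ge1-o(1),\tag{15}$$
because then $\theta\to5/6$ and $\frac43\cdot\frac56-\frac{16}9=-\frac23$.

To prove Eq. (15), note that $|Km|\lesssim\sigma$ and $m\cdot Km\lesssim\sigma^2$. So $e=\pm\nu+o(1)$, and Eq. (6) gives $Q|Pd|\lesssim\sigma^2$. Next,
$$\sigma X\cdot d={\rm tr}K_+-{\rm tr}K_-=O(\sigma^2),$$
so the components of $X$ along $\nu$ and $e$ are $o(1+|X|)$. Since $\sigma PX=(1-2M)Pd$, we have $|Pd|\ge\delta\sigma/2$, and therefore $M=o(1)$. It follows that
$$m\cdot Pd=\sigma u\,[1+o(1)],\qquad |m\cdot Pd|\ge\tfrac\delta2|Pd| .$$
Now $\tau=m\cdot Pd+(m\cdot e)(d\cdot e)$. It remains to show that the second term either has the sign of the first or is $o(\sigma)$.

We have $e=\hat p_++O(M|Pd|)=-\hat p_-+O(|Pd|)$. Equations (10) and (11) therefore give
$$b=Q(d\cdot e)Pd+O(\sigma^2Q|Pd|)+O_\prec(k^{-13/8}),\qquad S=\sigma^2[P+o(1)]+Q\,Pd\,(Pd)^T.$$

Suppose first that $Q|Pd|\ge k^{-25/16}$. Then both $b\cdot m$ and $b\cdot Sm$ have the sign of $(d\cdot e)(m\cdot Pd)$. If $m\cdot e$ had the opposite sign, reversing this component of $m$ would increase both $|\mu|$ and $|y|$ in Eq. (2). That contradicts the choice of $m$.

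Suppose instead that $Q|Pd|<k^{-25/16}$. Then $|b|\lesssim k^{-25/16}$. Insert $|y|\le\|S\||Pm|+|m\cdot e||b|$ and $\mu/v=[1+o(1)]\,m\cdot e+O(|b|)$ into Eq. (5):
$$[1-r^2-o(1)]\,(m\cdot e)^2\lesssim|m\cdot e|\,|b|/\sigma^2+\sigma^4 .$$
Thus $|m\cdot e|\lesssim k^{-9/16}=o(\sigma)$. This proves Eq. (15), and with it Eq. (13).

Next we average $\phi$ over a window of $\ell=\lfloor k^{31/32}\rfloor$ steps. By Eq. (11), the average of $mm^T$ is $(1-nn^T)/2+o(1)$. The increments of $p_++p_-$ are $O(\sigma^2)$, with conditional means $O(\sigma^2|\tau|)$, and $\sum\tau^2\prec1$ by Eq. (7). Azuma's inequality shows that $p_++p_-$ moves by only $O_\prec(\sigma^2\sqrt\ell)=o(\sigma)$ within the window. Also $n\cdot X=o(1+|X|)$, by the identity for $X\cdot d$ above.

We may therefore replace $u^2$ by $|X|^2/2$ in the average, with error $o(1)$. This turns $\phi$ into
$$\frac{\beta|X|^2/2+\tfrac83g}{1+g}\ge\frac52 .$$
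The inequality holds where $\beta=5/|X|^2$, and it holds on the remaining bounded region once $B$ is large.

By Eq. (13), the stopped process $\Psi_k\exp\sum_{k_0\le j<k}(\phi_j-C\delta)/j$ is a supermartingale. The records that are never stopped thus contribute $O[(N/k_0)^{-5/2+C\delta+o(1)}]$ to $\mathbb E\Psi_N$. Those stopped by $Q<N^{-10}$ contribute at most $N^{-10}$ to $\mathbb EQ_N$, since $Q$ is a supermartingale. The others have negligible probability. As $M\le2Q\le2\Psi$, a small $\delta$ gives Eq. (12).

vii) *Summing the gains.* Let $\rho_k=\mathbb E(1-v)=2\varepsilon_k$ and $q_k=\mathbb E(1-e\cdot n)^2$. The lighter peak changes the corresponding posterior averages by $O(M)$. The Gaussian moments of the heavier peak and Eq. (12) give
$$\rho_k=\sigma^2[1+O(k^{-1/17})],\qquad q_k=2\sigma^4[1+O(k^{-1/17})].\tag{16}$$
Let $\kappa(S)$ be half the difference of the two transverse eigenvalues of $S$, and put $\kappa_k=\mathbb E\kappa(S)$. Since ${\rm tr}\,S=\langle1-(e\cdot n)^2\rangle$, we have
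$$\mathbb E\|S\|=\rho_k-q_k/2+\kappa_k .$$

The small anisotropy $\kappa_k$ affects the logarithmic term, so we bound it from below. Except with probability $O(k^{-0.2})$ we have $M\le k^{-2.2}$. In that case $\|K'\|\lesssim\sigma^2$ and $|e'-e|\lesssim\sigma^2$, while Cauchy–Schwarz and $w'\lesssim w$ give $|PK'e|\lesssim\sigma^3$. Rotating $e'$ back to $e$ shows that $\kappa(S')=\kappa(PK'P)+O(\sigma^5)$.

Now $\kappa$ is a seminorm with $\kappa(yy^T)=|y|^2/2$. Equations (1), (5) and (11) give
$$\kappa(S)+\mathbb E\kappa(S')\ge\frac{r^2|y|^2}{2[1-r^2(m\cdot V)^2]}-O(\sigma^5)\ge\frac{r^2\sigma^4}2\big[1-O_\prec(k^{-1/16})\big].$$
Hence the truncated values $\tilde\kappa_k=\min(\kappa_k,r^2\sigma_k^4)$ satisfy
$$\tilde\kappa_k+\tilde\kappa_{k+1}\ge\tfrac12r^2\sigma_k^4\,[1-O(k^{-1/17})].\tag{17}$$

The function $\sqrt{v^2+r^2\|S\|^2}-v$ is jointly convex in $(v,\|S\|)$. Equation (4), Jensen's inequality and Eq. (16) therefore yield
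$$\rho_k-\rho_{k+1}\ge\frac{r^2\rho_k^2}2\Big[1-\sigma^2+\frac{2\tilde\kappa_k}{\sigma^2}-O(k^{-18/17})\Big],$$
and so
$$\frac1{\rho_{k+1}}-\frac1{\rho_k}\ge\frac{r^2}2\Big[1-\sigma^2+\frac{r^2\sigma^2}2+\frac{2\tilde\kappa_k}{\sigma^2}\Big]-O(k^{-18/17}).$$
By Eq. (17), $\sum2\tilde\kappa_k/\sigma_k^2\ge\sum r^2\sigma_k^2/2-O(1)$. Summing over $k$ gives
$$1/\rho_N\ge r^2N/2-(1-r^2)\ln N-O(1),$$
which is "$\ge$" in Eq. (3).

We now turn to arbitrary protocols. The idea is that information about $n$ can be gained only through outcomes whose probabilities depend on $n$, and that this dependence reduces the Fisher information.

Consider first any separable measurement. After refinement its elements have the form $q_\chi\bigotimes_l(1+a_l\cdot\hat{\boldsymbol\sigma})$, with $|a_l|\le1$ and $\sum_\chi q_\chi=1$. Any classical randomness is included in the record $\chi$. Put
$$Y_l=r\,a_l\cdot n,\qquad Z_l=\frac{Y_l}{1+Y_l},\qquad L=\sum_l\mathbb EZ_l^2 .$$
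Let $J=\mathbb E|\nabla\ln p_n|^2$ be the mean Fisher information, with the gradient taken on the sphere. Let $I$ be the mutual information between $n$ and $\chi$.

We follow Gill and Massar [5], but keep the remainder. The identity $\sum_\chi q_\chi\prod_l(1+a_l\cdot x_l)=1$ holds for all vectors $x_l$. Differentiating it at $x_l=rn$ shows that, given $n$, the vectors $a_l/(1+Y_l)$ have zero mean and are uncorrelated. In particular $\mathbb EZ_l=0$. As $|\nabla Y_l|^2\le r^2-Y_l^2$,
$$J\le\sum_l\mathbb E\big[r^2(1-Z_l)^2-Z_l^2\big]=r^2N-(1-r^2)L .$$
The spherical Laplacian of $e\cdot n$ is $-2e\cdot n$. Integration by parts, as in the van Trees inequality [13], gives
$$2(1-2\varepsilon)=\mathbb E[\nabla(e\cdot n)\cdot\nabla\ln p_n].$$
Moreover $\mathbb E|\nabla(e\cdot n)|^2=1-\mathbb E(e\cdot n)^2\le4\varepsilon(1-\varepsilon)$. By Cauchy–Schwarz,
$$\frac1{\varepsilon(1-\varepsilon)}\le J+4\le r^2N+4-(1-r^2)L.\tag{18}$$
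For fixed $e$, the variable $(1-e\cdot n)/2$ is uniform on $[0,1]$ under the prior. The Gibbs variational inequality gives $I\ge\ln\Lambda-\Lambda\varepsilon$ for every $\Lambda>0$, so
$$I\ge\ln(1/\varepsilon)-1.\tag{19}$$

It remains to prove that every LOCC protocol satisfies
$$L\ge2I-C.\tag{20}$$
Indeed, Eqs. (18)–(20) give $1/\varepsilon+2(1-r^2)\ln(1/\varepsilon)\le r^2N+C$. Distinguishing the cases $1/\varepsilon\le r^2N/2$ and $1/\varepsilon>r^2N/2$, we obtain "$\le$" in Eq. (3).

An LOCC protocol consists of finitely many steps. Each applies a finite-outcome instrument to one qubit, both chosen according to the record so far. The constants below do not depend on the number of steps.

Step $i$ splits the factor $1+a\cdot\hat{\boldsymbol\sigma}$ of its qubit into $\sum_s\omega_s(1+a'_s\cdot\hat{\boldsymbol\sigma})$, where $\sum_s\omega_s=1$. Given $n$, outcome $s$ has probability $\omega_sf$, with
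$$f=\frac{1+r\,a'_s\cdot n}{1+r\,a\cdot n}.$$
This function is bounded above and below by positive constants, and its Lipschitz constant in $n$ is $O(|a_s'-a|)$.

Let $\bar f=\langle f\rangle$ be its posterior average before the step, and put
$$\xi=(f-\bar f)/f,\qquad \zeta=(\bar f-1)/f .$$
Both have zero mean given $n$ and the past. The variable $Z$ of the measured qubit changes by $(1-Z)(\xi+\zeta)$, so each $Z_l$ is a martingale starting at zero. Hence
$$L=\sum_i\mathbb E[(1-Z)^2(\xi+\zeta)^2],\qquad I=\sum_i\mathbb E[-\ln(1-\xi)]\le\sum_i\mathbb E\big[\tfrac12\xi^2+C|\xi|^3\big].$$
The identity $\langle f\xi^2\rangle=-\bar f\langle\xi\rangle$ gives $\mathbb E\,\xi\zeta=-\mathbb E[\xi^2(\bar f-1)/\bar f]$, so that $|\mathbb E\,\xi\zeta|\lesssim\mathbb E|\zeta|\xi^2$. Since $1/2\le1-Z\le C$, Young's inequality yields
$$L\ge2I+\sum_i\mathbb E\big[\tfrac18\zeta^2-C|\xi|^3-C|Z|\xi^2\big].$$

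Let $A_l$ be the sum of $\xi^2$ over the steps acting on qubit $l$. Split $Z_l=Z_l'+Z_l''$ into the martingales with increments $(1-Z)\xi$ and $(1-Z)\zeta$. The inequalities of Hölder and Burkholder give $\mathbb E[A_l\max|Z'_l|]\lesssim\mathbb EA_l^{3/2}$. Doob's inequality bounds $\sum_l\mathbb E\max|Z''_l|^2$ by $C\sum_i\mathbb E\zeta^2$. A second use of Young's inequality leaves
$$L\ge2I-C\sum_l\mathbb E\big(A_l^{3/2}+A_l^2\big).\tag{21}$$

We bound the last sum by chaining. For $j=0,1,\dots$, partition the sphere into $O(4^j)$ cells of positive area and diameter at most $2^{1-j}$, with a single cell for $j=0$. Let $f^{(j)}$ be the posterior average of $f$ over the cell containing $n$. The mutual information between this cell and the record is $O(j+1)$. By the chain rule it equals $\sum_i\mathbb E\ln(f^{(j)}/\bar f)$, which is at least $c\sum_i\mathbb E(f^{(j)}-\bar f)^2$.

Let $T_{lj}$ be the sum of $(f^{(j+1)}-f^{(j)})^2$ over the steps acting on qubit $l$. Then
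$$\sum_l\mathbb ET_{lj}\lesssim j+1,\qquad \sqrt{A_l}\lesssim\sum_j\sqrt{T_{lj}} .$$
Each term of $T_{lj}$ is $O(4^{-j}|a'-a|^2)$. Given $n$, the vector $a_l/(1+Y_l)$ is a bounded martingale, and $a_l$ is a Lipschitz function of it. So at any time the conditional expectation of the remaining part of $T_{lj}$ is $O(4^{-j})$.

Expanding the square gives $\mathbb ET_{lj}^2\lesssim4^{-j}\,\mathbb ET_{lj}$. By Cauchy–Schwarz, $\sum_l\mathbb ET_{lj}^{p/2}\lesssim(j+1)2^{-j}$ for both $p=3$ and $p=4$. Minkowski's inequality now gives
$$\Big(\sum_l\mathbb EA_l^{p/2}\Big)^{1/p}\lesssim\sum_j\big[(j+1)2^{-j}\big]^{1/p}\le C .$$
This proves Eq. (20) and completes the proof of Eq. (3).

Equations (18) and (19) also allow a comparison with other strategies, summarized in Table I. Taking $q_\chi$ as a reference distribution, every separable measurement satisfies
$$I\le\sum_l\mathbb E\ln(1+Y_l)=\sum_l\mathbb E[-\ln(1-Z_l)-Z_l]\le(4\ln2-2)L .$$
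Here we used that $[-\ln(1-Z)-Z]/Z^2$ is increasing and that $Z_l<1/2$. A logarithmic loss is thus unavoidable even beyond LOCC.

If each qubit is measured once along an axis $m$, put $x=r\,m\cdot n$. The conditional mean of $Z_l^2$ is $x^2/(1-x^2)$, and that of $\ln(1+Y_l)$ is $\sum_{j\ge1}x^{2j}/[2j(2j-1)]$. Hence $L\ge2I$ exactly. For every such strategy and every $N$,
$$\frac1{\varepsilon(1-\varepsilon)}+2(1-r^2)\Big(\ln\frac1\varepsilon-1\Big)\le r^2N+4.\tag{22}$$
At the nominal values $N=12$ and $r=0.748$ of Ref. [4], this limits the fidelity to $88.4\%$. The reported value was $(85.0\pm0.6)\%$.

For axes that are fixed or drawn at random, averaging over $n$ gives $L=N(r^{-1}{\rm artanh}\,r-1)$. At $r=0.748$ the coefficient of $N$ in Eq. (18) is then $0.43$ instead of $r^2=0.56$. The "orthogonal" and "random" algorithms of Ref. [4] therefore need asymptotically at least $30\%$ more qubits than the self-learning one.

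**Table I.** Inverse mean infidelity for $0<r<1$.

| Strategy | $1/\varepsilon$ |
|---|---|
| self-learning | $=r^2N-2(1-r^2)\ln N+O(1)$ |
| best LOCC protocol | $=r^2N-2(1-r^2)\ln N+O(1)$ |
| any separable measurement | $\le r^2N-1.29\,(1-r^2)\ln N+O(1)$ |
| fixed or random axes | $\le[1-(1-r^2)\,r^{-1}{\rm artanh}\,r]\,N+4$ |

The result applies to any realization of qubits with known depolarizing noise, provided that Bayes' rule is used with the actual value of $r$ rather than with the pure-state probabilities written in Ref. [4]. The proof does not cover $r=1$ or a biased detector, and it does not give a useful value for the bounded term in Eq. (3). Within these limits, planning further ahead than one measurement, or using any more elaborate LOCC protocol, saves at most a bounded number of qubits.

---

[1] A. Peres and W. K. Wootters, Phys. Rev. Lett. **66**, 1119 (1991).

[2] S. Massar and S. Popescu, Phys. Rev. Lett. **74**, 1259 (1995).

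[3] D. G. Fischer, S. H. Kienle, and M. Freyberger, Phys. Rev. A **61**, 032306 (2000).

[4] Th. Hannemann, D. Reiß, Ch. Balzer, W. Neuhauser, P. E. Toschek, and Ch. Wunderlich, *Estimation of qubit states in a factorizing basis* (2001); Phys. Rev. A **65**, 050303(R) (2002).

[5] R. D. Gill and S. Massar, Phys. Rev. A **61**, 042312 (2000).

[6] E. Bagan, M. Baig, and R. Muñoz-Tapia, Phys. Rev. Lett. **89**, 277904 (2002); E. Bagan, A. Monras, and R. Muñoz-Tapia, Phys. Rev. A **71**, 062318 (2005).

[7] A. Taherpour, A. Taherpour, and T. Khattab, arXiv:2608.16840.

[8] J. I. Cirac, A. K. Ekert, and C. Macchiavello, Phys. Rev. Lett. **82**, 4344 (1999).

[9] J. V. Kujala, Bernoulli **22**, 615 (2016).

[10] T. L. Lai and H. Robbins, Ann. Statist. **7**, 1196 (1979).

[11] L. Erdős, A. Knowles, and H.-T. Yau, Ann. Henri Poincaré **14**, 1837 (2013).

[12] Y. Abbasi-Yadkori, D. Pál, and Cs. Szepesvári, Adv. Neural Inf. Process. Syst. **24**, 2312 (2011).

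[13] R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).
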